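\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\Rp}{Re}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\as}{\mathrm{as}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\con}{\mathrm{const}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
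\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ti}{\widetilde}
\newcommand{\ov}{\overline}

\numberwithin{equation}{section}

\title{Infrared problem and the exact scope of scattering\\
by external currents in asymptotic electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Herdegen's algebra of spatially local fields describes the radiation of a classical current without infrared catastrophe, provided the current settles to free motion fast enough. We determine how far this property extends. A family of currents has unitary scattering operators in one regular, positive energy representation on a separable Hilbert space if, and only if, its radiation fields lie, up to fields with finite photon number, in the range of a Hilbert--Schmidt operator into the space of finite energy fields. The representation may then be chosen factorial. For the class of all point charges with asymptotic velocities and acceleration $O(\ka(|t|))$, $\ka$ nonincreasing, the condition holds exactly when $\int^\infty t^{2/5}\ka(t)^{8/5}dt<\infty$. The critical decay is thus $t^{-7/8}$. An irreducible representation serves this class exactly when $\int^\infty\ka(t)\,dt<\infty$.
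\end{abstract}

\sloppy

\section{Introduction}

A scattered charge radiates, as a rule, a finite amount of energy in the form of infinitely many photons. In consequence even the simplest scattering problem of quantum electrodynamics, that of the photon field driven by a prescribed classical current, has no unitary solution in the Fock space \cite{bn}. This model is the first test for any proposed remedy for the infrared problem.

One may attach a separate coherent sector to each current. Positivity of energy survives this step \cite{roe}, but the sectors are uncountably many, and scattering leads from one to another. A more demanding program asks for a single representation, chosen before the current is known, in which the scattering operators exist. For the local algebra this was achieved by Reents and by Kraus, Polley and Reents \cite{ree,kpr}, whose ``infravacua'' contain a soft background fluctuating strongly enough to hide the radiated cloud (see also Refs.\ \cite{kun,cd}). Herdegen instead enlarged the algebra, so that it contains infrared singular fields and respects Gauss' law \cite{her98}. In Ref.\ \cite{her08} he gave these fields a spatially local form and showed that the scattering operator for an external current is then one of the Weyl operators. The localization was studied further in Ref.\ \cite{hr}; for a review see \cite{her24}. Related constructions are examined in Ref.\ \cite{psw} and, for gravitation, in Ref.\ \cite{and}, where a trace class condition on the fluctuations of the memory is shown to be necessary for the independence from an auxiliary choice.

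The scattering statements in these works are sufficient conditions, obtained in particular representations. In Refs.\ \cite{her08,her24} the radiation field has to decay as $|s|^{-1-\ep}$ in the retarded time, and point charges are admitted if they reach their asymptotic velocities sufficiently fast. Finiteness of the radiated energy needs much less, namely a square integrable acceleration. It has remained open, as far as we know, whether the gap reflects the choice of representations or a real obstruction.

We answer this question here. We keep the algebra and the selection criteria of Ref.\ \cite{her08}, and find a necessary and sufficient condition for an arbitrary family of currents to be free of the infrared catastrophe in some separable representation. For point charges the condition becomes an explicit integral test. It admits accelerations which are not integrable, down to the decay $t^{-7/8}$, and beyond this limit no representation exists. A second sharp test describes what can be done in irreducible representations. The negative statements assume neither the quasi-free form of the representation nor any continuity in test functions. They apply to the local algebra as well, and so to all positive energy infravacua.

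Several of our tools have older roots. The relation between positivity of energy and particle numbers goes back to Refs.\ \cite{bhs,ddr} (see also \cite{dg}), and one inductive step below is modelled on a lemma of Buchholz \cite{bu90}. The Hilbert--Schmidt condition is a quantum counterpart of classical results on admissible translations of measures \cite{sud,sko}. Our irreducible examples combine Herdegen's states with the squeezing on a sequence of scales used in Ref.\ \cite{kpr}.

Section \ref{ideas} fixes the setting, states the results and explains the origin of the exponents. The function spaces are described in Section \ref{spaces} and the representations in Section \ref{reps}. The results are derived in Section \ref{scat}, with three longer arguments placed in the Appendices. We use the signature $(+,-,-,-)$ and the units of Ref.\ \cite{her08}.

\section{Main ideas}\label{ideas}

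We fix a Minkowski basis and scale future-pointing null vectors to $l=(1,\vec n)$. The radiation field of a conserved current $J$ is determined by
\begin{equation}
 V(s,l)=\int J(x)\,\delta(s-x\cdot l)\,dx\,,
\end{equation}
and depends only on the part $V_\perp(s,\vec n)$ of $\vec V$ tangent to the unit sphere. If $V_\perp$ has limits for $s\to\pm\infty$, we call
\begin{equation}\label{prof}
 f=V_\perp-\tfrac12\big[V_\perp(+\infty)+V_\perp(-\infty)\big]
\end{equation}
the \emph{profile} of $J$, and we write $\Delta f=f(+\infty)-f(-\infty)$. With the Euclidean product of tangent vectors, and with the dot for $\p/\p s$, we put
\begin{equation}
 \<f,g\>=\frac1{2\pi}\int f\cdot g\;ds\,d\W(\vec n)\,,\qquad
 \{f,g\}=-\<\dot f,g\>\,.
\end{equation}

Let $\Lc$ be the space of profiles of the spatially local test currents $\J_\inc$ of Ref.\ \cite{her08}. Owing to the normalization (\ref{prof}), integration by parts produces no boundary terms on $\Lc$. Thus $\{f,g\}$ is antisymmetric and equals the symplectic form of the two currents. The gauge-invariant electromagnetic part of the asymptotic algebra is therefore given by
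\begin{equation}\label{weyl}
 W(f)W(g)=e^{-\frac i2\{f,g\}}W(f+g)\,,\qquad W(f)^*=W(-f)=W(f)^{-1}\,,
\end{equation}
with $f,g\in\Lc$. Translations act by $T_af(s,\vec n)=f(s-a\cdot l,\vec n)$. For a real number $t$ the symbol $T_t$ denotes the time translation.

A representation $\pi$ of (\ref{weyl}) on a separable Hilbert space will be called \emph{admissible} if it satisfies the selection criteria of Ref.\ \cite{her08}. This means that it is regular, $W(\la f)=e^{-i\la A(f)}$, and that translations are implemented by a strongly continuous unitary group $U(a)$ with spectrum in $\ov{V_+}$. (We omit the symbol $\pi$ in front of operators.) The representations of the full algebra selected in Section 4.2 of Ref.\ \cite{her08} are built from such $\pi$ on the tensor product with the Dirac Fock space. They are irreducible, or factorial, together with $\pi$. Separability excludes the trivial solution of our problem by an uncountable direct sum.

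An external current with a bounded profile $u$ adds its radiation to the incoming field. We say that $\pi$ \emph{scatters} $u$ if there is a unitary operator $S$ such that
\begin{equation}\label{S}
 S^*W(f)S=e^{-i\{f,u\}}W(f)\,,\qquad f\in\Lc\,.
\end{equation}
This is the condition of Section 5.2 of Ref.\ \cite{her08}. The smooth external currents admitted there have $u\in\Lc$, so they are scattered by $S=W(u)$ in every representation, including those constructed below.

Let $\N$ be the real Hilbert space with the product $\<.\,,.\>$ and the norm $\|.\|$. The radiated energy is proportional to $\|\dot u\|^2$. With $\ti N(\w,\vec n)=\frac1{2\pi}\int e^{i\w s}N(s,\vec n)\,ds$, the radiation fields with finite photon number form the subspace
\begin{equation}
 \N_F=\Big\{N\in\N\ \Big|\ \int|\ti N|^2\,\frac{d\w}{|\w|}\,d\W<\infty\Big\}\,.
\end{equation}
The letter $K$ will denote Hilbert--Schmidt operators from a separable real Hilbert space into $\N$. Our general result is the following.

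\begin{quote}
{\bf (A)} \emph{Let $\E$ be any set of bounded profiles with $\dot u\in\N$. There is an admissible representation scattering all $u\in\E$ if, and only if, there is a Hilbert--Schmidt operator $K$ such that}
\begin{equation}\label{crit}
 \dot u\in\N_F+\Ran K\qquad\text{\emph{for all}}\quad u\in\E\,.
\end{equation}
\emph{The representation may then be chosen quasi-free and factorial.}
\end{quote}

Consider now a point charge $e\neq0$ on a trajectory $\vec z(t)$ with velocity $\vec v(t)$. Then
\begin{equation}\label{point}
 V_\perp(s,\vec n)=\Phi(\vec v(t),\vec n)\,,\qquad
 \Phi(\vec v,\vec n)=\frac{e\,\vec v_\perp}{1-\vec n\cdot\vec v}\,,
\end{equation}
where the emission time $t$ solves $t-\vec n\cdot\vec z(t)=s$. Let $\ka$ be a positive nonincreasing function on $[0,\infty)$. We denote by $\T_\ka$ the class of trajectories with Lipschitz continuous velocity for which the limits $\vec v(\pm\infty)$ exist and
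\begin{equation}
 \sup_t|\vec v(t)|<1\,,\qquad |d\vec v/dt|\leq\con\,\ka(|t|)\,.
\end{equation}
The constant may depend on the trajectory.

\begin{quote}
{\bf (B)} \emph{There is an admissible representation scattering the profiles of all trajectories in $\T_\ka$ if, and only if,}
\begin{equation}\label{testB}
 \int_0^\infty t^{2/5}\ka(t)^{8/5}\,dt<\infty\,.
\end{equation}
{\bf (C)} \emph{There is an irreducible admissible representation with this property if, and only if,}
\begin{equation}\label{testC}
 \int_0^\infty\ka(t)\,dt<\infty\,.
\end{equation}
\end{quote}

For $\ka(t)\sim t^{-\al}(\log t)^{-\ga}$ the test (\ref{testB}) means that $\al>7/8$, or $\al=7/8$ and $\ga>5/8$. We shall also see that the representations of Ref.\ \cite{her08} fail already for $\al=1$, $\ga=5/4$, which is inside the range of (\ref{testC}).

The exponents in (\ref{testB}) may be anticipated by a rough count. At times of order $\tau$ the charge radiates the energy $E=\tau\ka(\tau)^2$. The part with frequencies above $\ep$ contains at most $E/\ep$ photons. The rest comes from a region of size $\tau$, so it lies in a space of about $(\ep\tau)^3$ modes. As the trajectory is not known in advance, the background has to fluctuate in all of them. If each mode carries the energy $\ga^2$, then the background costs $\ga^2(\ep\tau)^3$, and the squared size of the radiation relative to the fluctuations is $E/\ga^2$. The photon number, the cost and the relative size must all be summable over $\tau=2^k$. The best choice of $\ep$ and $\ga$ makes each of them equal to $\tau^{7/5}\ka(\tau)^{8/5}$.

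The obstruction in (C) is of a different kind. In an irreducible representation the operators $S$ are unique up to a phase, so their commutators are fixed by the symplectic form. If $\ka$ is not integrable, then two arbitrarily late and slow motions can have symplectic product close to $\pi$, and cannot both leave a state almost unchanged.

\section{Spaces of profiles}\label{spaces}

\subsection{Spaces $\N^1$ and $\Wc$}

Let $\N^1$ be the Sobolev space of functions with $y,\dot y\in\N$. The one-photon product is
\begin{equation}
 (f,g)_F=\int_{\w>0}\ov{\ti{\dot f}}\cdot\ti{\dot g}\;\frac{d\w}{\w}\,d\W\,.
\end{equation}
For $\dot u\in\N$ the seminorm $\|u\|_F$ is finite exactly when $\dot u\in\N_F$. Parseval's formula, $\|y\|^2=\int|\ti y|^2d\w\,d\W$, gives
\begin{equation}\label{fock}
 \{y,y'\}=2\Ip(y,y')_F\,,\qquad \|y\|_F^2\leq\|y\|\,\|\dot y\|\,,\qquad y,y'\in\N^1\,.
\end{equation}

We also need the Hilbert space $\Wc$ with the norm
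\begin{equation}
 \|u\|_\Wc^2=\|\dot u\|^2+\int\frac{|u|^2\,ds\,d\W}{(2+|s|)\log^3(2+|s|)}\,.
\end{equation}
It contains all bounded profiles of finite energy. Multiplication by smooth cutoffs $\chi(s/R)$, $R\to\infty$, shows that $\N^1$ is dense in $\Wc$.

Let $\dot w\in\N_F$. We express $w(s)-w(0)$ by $\ti{\dot w}$ and apply the Schwarz inequality together with
\[
 \int\frac{|1-e^{-i\w s}|^2}{|\w|(1+|\w|)}\,d\w\leq\con\,\log(2+|s|)\,.
\]
The result is
\begin{equation}\label{prim}
 \|w-w(0)\|_\Wc\leq\con\,\big(\|\dot w\|+\|w\|_F\big)\,.
\end{equation}

\subsection{Spaces $\Lc$, $\Lc_0$ and $\Lc_1$}\label{spL}

By Section 3.4 of Ref.\ \cite{her08} each $f\in\Lc$ is smooth and satisfies $|\dot f|\leq\con(1+|s|)^{-1-\ep}$ for some $\ep>0$, and $\Delta f$ is a smooth gradient field on the sphere. Thus $\Lc\subset\Wc$, and the functional $\{f,.\}$ is continuous on $\Wc$.

If $\Delta f=0$, then $\ti{\dot f}$ is H\"older continuous and vanishes at $\w=0$, so $\|f\|_F<\infty$. Moreover,
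\begin{equation}\label{schw}
 |\{f,w\}|\leq2\|f\|_F\|w\|_F\qquad
 \text{for}\quad \Delta f=0\,,\quad w\in\Wc\,,\quad\dot w\in\N_F\,.
\end{equation}
For $w\in\N^1$ this follows from Parseval's formula. In general one removes the frequencies $|\w|<\eta$ from $\dot w$ and lets $\eta\to0$. The limit is controlled by (\ref{prim}), because terms constant in $s$ do not contribute to $\{f,.\}$.

Let $\Lc_0\subset\Lc$ consist of the profiles of smooth, compactly supported conserved currents. This space is dense in $\N^1$, and hence in $\Wc$. Indeed, the current $(-\vec c\cdot\nabla\varphi,\,\vec c\,\p_0\varphi)$, with $\varphi\in\C_c^\infty$ and a constant vector $\vec c$, has $\ti f=\con\,\w\,\hat\varphi(\w l)\,\vec c_\perp$. If $y$ is orthogonal in $\N^1$ to all these profiles, then the tempered measures $\w(1+\w^2)\,\ov{\ti y}\cdot\vec c\;d\w\,d\W$ on the lightcone have vanishing Fourier transforms, so $y=0$. The subspace
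\begin{equation}
 \Lc_1=(T_1-1)^2\Lc_0
\end{equation}
is dense in $\N^1$ as well, since the bounded multiplier $(e^{i\w}-1)^2$ is almost everywhere nonzero.

The reflection $J(x)\mapsto J(-x)$ maps $\J_\inc$ onto $\J_\out$, and these two spaces have the same profiles (Ref.\ \cite{her08}, Appendix C). Therefore the even part $f_+$ and the odd part $f_-$ in $s$ of any $f\in\Lc$ are again in $\Lc$.

Finally, we describe some infrared singular elements. Let $\rho$ be a smooth, even, rotationally invariant function on spacetime, with integral $1$ and with support in $|x^0|+|\vec x|\leq1$. The function $h(s)=\frac12\int\sgn(s-x\cdot l)\rho(x)\,dx$ is smooth and odd, and equals $\frac12$ for $s\geq1$. If $J\in\J_\inc$ has the profile $f$ and the homogeneous asymptote $J_\as$, then $\rho*J_\as\in\J_\inc$ has the profile $h\,\Delta f$ (Ref.\ \cite{her08}, Section 4.4). Let $Y_j$, $j=1,2,\ldots$, be the gradients of the real spherical harmonics, normalized in the product $(.\,,.)_0$ of $L^2(d\W)$ and ordered by degree. Then
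\begin{equation}\label{steps}
 h(s/\tau)\,Y_j\in\Lc\qquad\text{for all }j\text{ and }\tau>0\,.
\end{equation}
To see this take $J_\as(x)=|x^0|^{-3}\varrho(\vec v)\,(1,\vec v)$, $\vec v=\vec x/x^0$, inside the past lightcone, and zero elsewhere. Here $\varrho$ is a spherical harmonic of degree $L\geq1$ times a nonnegative radial bump function supported in $0<|\vec v|<1$. This current is conserved, as $\int\varrho=0$, and $\rho*J_\as\in\J_\inc$ by the estimate in Appendix C of Ref.\ \cite{her08}. Its $\Delta f$ is the gradient of $\int\varrho(\vec v)\log(1-\vec n\cdot\vec v)\,d^3v$. This integral is a nonzero multiple of the chosen harmonic, because $\int_{-1}^1x^rP_L(x)\,dx\geq0$ for all $r$, with strict inequality for $r=L$. Rescaling $\rho$ gives all values of $\tau$.

\section{Representations}\label{reps}

\subsection{Consequences of the positivity of energy}\label{pos}

Let $\pi$ be admissible. We show in Appendix \ref{bound} that for each unit vector $\Psi$ of bounded energy there is a Hilbert--Schmidt operator $K_\Psi$ such that
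\begin{equation}\label{ebound}
 \|A(g)\Psi\|\leq\|g\|_F+\|K_\Psi^*g\|\,,\qquad g\in\Lc_1\,.
\end{equation}
Take a total sequence $\Psi_i$ of such vectors. Combine the operators $c_iK_{\Psi_i}$, with sufficiently small $c_i>0$, into one Hilbert--Schmidt operator $K$ on the direct sum of their domains. The norm $p$ given by
\begin{equation}\label{p}
 p(y)^2=\|y\|_F^2+\|K^*y\|^2
\end{equation}
is continuous on $\N^1$. As $\|(W(g)-1)\Psi\|\leq\|A(g)\Psi\|$, we have
\begin{equation}\label{cont}
 g_r\in\Lc_1\,,\quad p(g_r)\to0\quad\Longrightarrow\quad W(g_r)\to1\ \text{strongly}\,.
\end{equation}

This has two consequences. First, let $\pi$ scatter $u$, with $\dot u\in\N$. If $\{g,u\}=\<g,\dot u\>$ were not $p$-bounded on $\Lc_1$, there would be a sequence with $p(g_r)\to0$ and $e^{-i\{g_r,u\}}=-1$. Then (\ref{S}) would contradict (\ref{cont}). By the density of $\Lc_1$ we conclude that
\begin{equation}\label{nec}
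 |\<y,\dot u\>|\leq\con(u)\,p(y)\,,\qquad y\in\N^1\,.
\end{equation}

Second, let $g_r\in\Lc_1$ converge in $\N^1$ to $y$. By (\ref{weyl}) and (\ref{cont}) the operators $W(g_r)$ converge strongly, together with their adjoints. The unitary limits $\ov W(y)$ satisfy the Weyl relations on $\N^1$, and $\ov W(y)$ is a scattering operator for $y$.

\subsection{Quasi-free representations}\label{qf}

By a \emph{covariance} we mean a positive quadratic form $q$ on $\Lc$ such that $\{f,g\}^2\leq4q(f)q(g)$, and whose completion $\Lc_q$ is separable. It defines the state $W(f)\mapsto e^{-q(f)/2}$. The GNS representation $\pi_q$, with the cyclic vector $\W$, is regular, acts on a separable space, and extends by strong continuity to $\Lc_q$. It is factorial if, and only if, the symplectic form stays nondegenerate on $\Lc_q$ \cite{mv}. We need two further facts.

The first is that \emph{$\pi_q$ scatters $u$ if, and only if, the functional $\{.\,,u\}$ is $q$-bounded.} Necessity follows by the argument which led to (\ref{nec}). Conversely, let $\{f,u\}=q(y,f)$ with $y\in\Lc_q$. The relation $W(\la y)W(f)W(\la y)=W(f+2\la y)$, continued analytically in the expectation value to $\la=i/2$, shows that the vector $\Psi=e^{-q(y)/4}e^{A(y)/2}\W$ satisfies
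\[
 (\Psi,W(f)\Psi)=e^{-i\{f,u\}}(\W,W(f)\W)\,.
\]
This vector is cyclic, since $\W$ is a limit of bounded functions of $A(y)$ applied to $\Psi$. Thus $SW(f)\W=e^{i\{f,u\}}W(f)\Psi$ defines a unitary operator satisfying (\ref{S}).

The second fact is that \emph{$\pi_q$ is admissible if for some Hilbert--Schmidt operator $K$}
\begin{equation}\label{qen}
 q(y)\leq\|y\|_F^2+\|K^*y\|^2\,,\qquad y\in\Lc\cap\N^1\,.
\end{equation}
The last term may equivalently be written as $\sum_i\<y,N_i\>^2$ with $\sum_i\|N_i\|^2<\infty$.

To prove this, note that by (\ref{qen}) the space $\N^1$ is mapped continuously into $\Lc_q$. The inequality (\ref{qen}) and the formula $\{f,y\}=-\<\dot f,y\>$ remain valid for $y\in\N^1$. Let $P_m$, $m\in\mZ$, project onto the frequencies $2^m\leq|\w|<2^{m+1}$. For $f\in\Lc$ define $f_m\in P_m\N\subset\N^1$ by $\dot f_m=P_m\dot f$. Then $f-f_m$ is symplectically orthogonal to $P_m\N$.

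The space $P_m\N$ is a complex Hilbert space with the product $(.\,,.)_F$, the complex structure $I$ being the multiplier $i\sgn\w$. The annihilation operators $a(y)=\frac12[A(y)+iA(Iy)]$ satisfy
\[
 \|a(y)\W\|^2=\tfrac14\big[q(y)+q(Iy)-2\|y\|_F^2\big]
 \leq\tfrac14\big[\|K^*y\|^2+\|K^*Iy\|^2\big]\,.
\]
Replacing $\W$ by $W(f)\W$ adds $|(y,f_m)_F|^2$. We sum over an orthonormal basis and use $\|y\|^2\leq2^{1-m}\|y\|_F^2$. For the mean number $n_m$ of photons of this band in the vector $W(f)\W$ we find
\begin{equation}\label{nm}
 2^{m+1}n_m\leq\|K^*P_m\|_\HS^2+\|P_m\dot f\|^2\,.
\end{equation}

A regular state with finite mean particle number is normal with respect to the Fock representation (\cite{br}, Theorem 5.2.14). The vectors $W(f)\W$ are total, so the restriction of $\pi_q$ to $P_m\N$ is a multiple of the Fock representation. The type I factor which it generates contains the second quantized translations $U_m(a)$. They have spectrum in $\ov{V_+}$, commute for different $m$, and satisfy
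\[
 U_m(a)W(f)U_m(a)^*=W(f+T_af_m-f_m)\,.
\]
From $|e^{ix}-1|^2\leq2|x|$ we obtain, for each finite set $Z\subset\mZ$,
\[
 \Big\|\Big(\prod_{m\in Z}U_m(a)-1\Big)W(f)\W\Big\|^2
 \leq\con\,|a|\sum_{m\in Z}2^{m+1}n_m\,.
\]
By (\ref{nm}) the product $U(a)=\prod_mU_m(a)$ converges strongly, locally uniformly in $a$. It is therefore a continuous unitary group with spectrum in $\ov{V_+}$. It implements translations, because $\sum_m(T_af_m-f_m)=T_af-f$ in $\N^1$. This ends the proof.

\subsection{Examples of irreducible representations}\label{ex}

The states of Ref.\ \cite{her08}, Section 4.4, depend on a trace class operator $B$. For $BY_j=(2\pi j)^{-2}Y_j$ the covariance reads, in our notation,
\begin{equation}\label{q0}
 q_0(f)=\|f-h\,\Delta f\|_F^2
 +\sum_j\Big[j^{-2}\{f,hY_j\}^2+\tfrac14j^2(Y_j,\Delta f)_0^2\Big]\,,
\end{equation}
and the representation is irreducible \cite{her98,her08}. This form satisfies (\ref{qen}). Writing $f=(f-h\,\Delta f)+h\,\Delta f$ and using (\ref{schw}), we see that
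\begin{equation}\label{q0w}
 \{.\,,w\}\ \text{is $q_0$-bounded if}\quad w\in\Wc\,,\quad\dot w\in\N_F\,.
\end{equation}

The form (\ref{q0}) uses steps of a single width. We now admit all dyadic widths. For a positive summable sequence $\mu_k$, $k\geq0$, put
\begin{equation}
 b_{kj}=\mu_k^{1/2}j^{-1}h(2^{-k}s)\,Y_j\,.
\end{equation}
By (\ref{steps}) these are odd elements of $\Lc$. We have $\sum\|\dot b_{kj}\|^2<\infty$ and, for bounded $y$,
\begin{equation}\label{bsup}
 \sum_{k,j}\<y,\dot b_{kj}\>^2\leq\con\,\sup|y|^2\,.
\end{equation}
Define $q_\mu(f)=q_\mu(f_+)+q_\mu(f_-)$, where
\begin{equation}\label{qmu}
 q_\mu(f_+)=\|f_+\|_F^2+\sum_{k,j}\{f_+,b_{kj}\}^2\,,\qquad
 q_\mu(f_-)=\sup_g\frac{\{g,f_-\}^2}{4q_\mu(g)}\,,
\end{equation}
the supremum running over even nonzero $g\in\Lc$. The first expression is finite by $\Delta f_+=0$ and (\ref{bsup}). For the second we apply (\ref{schw}) to $f_--h\,\Delta f$, and observe that $h\,\Delta f$ is a combination of the $b_{0j}$ with square summable coefficients, as $\Delta f$ is smooth.

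Let $\X$ be the completion of the even part of $\Lc$, and define $f_-'\in\X$ by $2q_\mu(g,f_-')=\{g,f_-\}$ for even $g$. The symplectic form vanishes on pairs of equal parity. Hence under the map $f\mapsto f_++if_-'$ the scalar product of the complexification of $\X$ becomes $q_\mu(f,g)+\frac i2\{f,g\}$. In particular, $q_\mu$ is a covariance.

The range of this map is dense. Indeed, let a $q_\mu$-Cauchy sequence of even elements $g_r$ have a limit orthogonal to all $f_-'$. Then $\{g_r,f\}\to0$ for all $f\in\Lc$. Taking $f\in\Lc_0$ we find that the limit of $g_r$ in the norm $\|.\|_F$ vanishes. Taking $f=b_{kj}$ we find that the limit of $(\{g_r,b_{kj}\})_{kj}$ in $\ell^2$ vanishes. Thus $q_\mu(g_r)\to0$. It follows that $\pi_{q_\mu}$ is the Fock representation over the complexification of $\X$, so it is irreducible.

For $y\in\Lc\cap\N^1$ we have $\|y\|_F^2=\|y_+\|_F^2+\|y_-\|_F^2$, and $q_\mu(y_-)\leq\|y_-\|_F^2$ by (\ref{schw}). Therefore
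\begin{equation}\label{qmuen}
 q_\mu(y)\leq\|y\|_F^2+\sum_{k,j}\<y,\dot b_{kj}\>^2\,,
\end{equation}
and $\pi_{q_\mu}$ is admissible.

\section{Scattering}\label{scat}

\subsection{General currents}

We prove (A). If an admissible representation scatters all $u\in\E$, then (\ref{nec}) holds with one operator $K$. We apply the Riesz theorem on the range of the map $y\mapsto(|\w|^{1/2}y,K^*y)$, where $|\w|^{1/2}$ acts as a Fourier multiplier. This gives $N\in\N$ and $\xi$ such that
\[
 \<y,\dot u\>=\<|\w|^{1/2}y,N\>+\<y,K\xi\>\,,\qquad y\in\N^1\,.
\]
The Fourier transform of $\dot u-K\xi$ is then $|\w|^{1/2}\ti N$, which is (\ref{crit}).

Conversely, assume (\ref{crit}), and let $\K$ be the domain of $K$. The pairs $(w,\xi)\in\Wc\oplus\K$ with $\dot w=K\xi$ form a closed subspace $\G$. If $(w_j,\xi_j)$ is an orthonormal basis of $\G$, then
\begin{equation}\label{wj}
 \sum_j\|\dot w_j\|^2\leq\|K\|_\HS^2\,,\qquad
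 \sum_j\{f,w_j\}^2<\infty\quad\text{for}\quad f\in\Lc\,.
\end{equation}
As $\Lc_0$ is dense in $\Wc$, we may write $w_j=\sum_{r\geq0}g_{jr}$ with $g_{jr}\in\Lc_0$ and $\|g_{jr}\|_\Wc\leq4^{-j-r}$ for $r\geq1$. We put
\begin{equation}\label{qfac}
 q(f)=q_0(f)+\sum_{j,r}4^r\{f,g_{jr}\}^2\,.
\end{equation}
Since $\|w_j-g_{j0}\|_\Wc\leq4^{-j}$, the relations (\ref{wj}) show that the sum is finite and that $\sum4^r\|\dot g_{jr}\|^2<\infty$. Thus $q$ is a covariance satisfying (\ref{qen}), and $\pi_q$ is admissible.

Each of the functionals $\{.\,,g_{jr}\}$ is $q_0$-bounded. Hence a $q$-Cauchy sequence which tends to zero in $q_0$ also tends to zero in $q$, so the natural map $\Lc_q\to\Lc_{q_0}$ is injective. The symplectic form is nondegenerate on $\Lc_{q_0}$, and consequently on $\Lc_q$. Thus $\pi_q$ is factorial.

The Schwarz inequality gives $\sum_j\{f,w_j\}^2\leq\frac43q(f)$, so $\{.\,,w\}$ is $q$-bounded whenever $(w,\xi)\in\G$. Let now $u\in\E$ and $\dot u=N+K\xi$ with $N\in\N_F$. By (\ref{prim}) the function $u_F(s)=\int_0^sN$ is in $\Wc$, so $(u-u_F,\xi)\in\G$. Together with (\ref{q0w}) for $u_F$ this shows that $\{.\,,u\}$ is $q$-bounded. Hence $\pi_q$ scatters $u$, and (A) is proved.

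\subsection{Point charges}\label{pc}

We turn to (B). For $k\geq0$ we denote
\begin{equation}\label{par}
 \tau_k=2^k\,,\quad \ka_k=\ka(\tau_k)\,,\quad E_k=\tau_k\ka_k^2\,,\quad
 \ep_k=(\ka_k/\tau_k)^{2/5}\,,\quad\la_k=\ep_k\tau_k\,.
\end{equation}
Then $\ep_{k+1}\leq2^{-2/5}\ep_k$, and the numbers $\be_k=\tau_k^{7/5}\ka_k^{8/5}$ satisfy
\begin{equation}\label{beta}
 \be_k=E_k/\ep_k=(E_k\la_k^3)^{1/2}=\ep_k^4\tau_k^3\,.
\end{equation}
By the monotonicity of $\ka$, condition (\ref{testB}) is equivalent to $\sum\be_k<\infty$.

If this series diverges, then for every $K$ there is a trajectory in $\T_\ka$ which radiates a finite energy and violates (\ref{nec}). It is constructed in Appendix \ref{osc}. This proves the necessity of (\ref{testB}).

Let now $\sum\be_k<\infty$. We have to verify (\ref{crit}). Replacing $\ka$ by $\max(\ka,\min(1,1/t))$ enlarges the class and preserves (\ref{testB}), so we may assume $\la_k\geq1$. Below, the constants may depend on the trajectory, but not on $k$.

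Let $I_0=\{|t|<2\}$ and $I_k=\{\tau_k\leq|t|<2\tau_k\}$ for $k\geq1$. We write $\dot u=\sum_kN_k$, where $N_k$ is the restriction of $\dot u$ to those $(s,\vec n)$ whose emission time is in $I_k$. The derivative $ds/dt=1-\vec n\cdot\vec v$ is bounded and separated from zero. Thus the $N_k$ are mutually orthogonal, $\|N_k\|^2\leq\con\,E_k$, and
\begin{equation}\label{Nk}
 \ti N_k(\w,\vec n)=\frac1{2\pi}\int_{I_k}e^{i\w(t-\vec n\cdot\vec z(t))}\,
 \p_t\Phi(\vec v(t),\vec n)\,dt\,.
\end{equation}
We split $N_k=N_k^>+N_k^<$ into the parts with $|\w|>\ep_k$ and $|\w|\leq\ep_k$. Both series converge absolutely in $\N$, as $E_k=\be_k\ep_k$.

On the band $\ep_m<|\w|\leq\ep_{m-1}$, where $\ep_{-1}=\infty$, the transform of $N^>=\sum_kN_k^>$ coincides with that of $\sum_{k\geq m}N_k$. Orthogonality and the geometric decrease of $\ep_m$ give
\[
 \int|\ti{N^>}|^2\frac{d\w}{|\w|}\,d\W
 \leq\con\sum_m\frac1{\ep_m}\sum_{k\geq m}E_k\leq\con\sum_k\be_k\,.
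\]
Thus $N^>\in\N_F$.

For the low frequencies let $\K_k$ be the real Hilbert space of $\mathbb C^3$-valued functions on $[0,\ep_k]\times S^2$ with the squared norm
\[
 \sum_{r=0,1}\int\big|(\tau_k^{-1}\p_\w)^r(1-\la_k^{-2}\nabla^2)F\big|^2\,d\w\,d\W\,,
\]
where $\nabla^2$ is the Laplacian of the sphere acting on Cartesian components. Let $K_kF\in\N$ be the function whose transform equals the tangent part of $F$ for $0<\w\leq\ep_k$, and vanishes for $\w>\ep_k$. Using the basis of products of $\cos(\pi r\w/\ep_k)$ and spherical harmonics we find
\begin{equation}\label{Kk}
 \|K_k\|_\HS^2\leq\con\sum_{r\geq0}\frac1{1+\pi^2r^2/\la_k^2}
 \sum_{L\geq0}\frac{2L+1}{[1+L(L+1)/\la_k^2]^2}\leq\con\,\la_k^3\,.
\end{equation}

On $I_k$ we have $|t|+|\vec z(t)|\leq\con\,\tau_k$. Therefore the differential operators in the norm of $\K_k$ turn (\ref{Nk}) into sums of terms
\[
 (\w/\ep_k)^r\int_{I_k}e^{i\w(t-\vec n\cdot\vec z(t))}m(t,\vec n)\,dt\,,
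 \qquad r=0,1,2\,,\quad|m|\leq\con\,\ka_k\,.
\]
For fixed $\vec n$ we change the variable from $t$ to $s$ and use Parseval's formula. This gives $\|\ti N_k\|_{\K_k}^2\leq\con\,E_k$.

Put $\ga_k^2=E_k/\be_k$ and $K(F_0,F_1,\ldots)=\sum_k\ga_kK_kF_k$ on $\bigoplus_k\K_k$. This operator depends only on $\ka$. By (\ref{beta}) and (\ref{Kk}),
\[
 \|K\|_\HS^2\leq\con\sum_k\be_k\,,\qquad
 \sum_k\|\ga_k^{-1}\ti N_k\|_{\K_k}^2\leq\con\sum_k\be_k\,.
\]
Hence $\sum_kN_k^<\in\Ran K$, and (B) follows from (A). As (\ref{crit}) is a linear condition, the same representation scatters all finite systems of arbitrary charges moving on trajectories in $\T_\ka$.

\subsection{Point charges in irreducible representations}

It remains to prove (C). Let $\ka$ be integrable. Then $\mu_k=\tau_k\ka_k$ is summable, and we claim that $\pi_{q_\mu}$ has the required property.

Let $u_k$ be the primitive of $N_k$ normalized as in (\ref{prof}). We have $\sup|u_k|\leq\con\,\mu_k$, so $u=\sum_ku_k$ uniformly. The field $\Delta u_k=\int_{I_k}\p_t\Phi\,dt$ is a gradient, and its derivatives of any fixed order are bounded by $\con\,\mu_k$. Thus $\Delta u_k=\sum_jc_{kj}Y_j$ with $\sum_jj^2c_{kj}^2\leq\con\,\mu_k^2$.

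The remainder $w_k=u_k-h(s/\tau_k)\Delta u_k$ is supported in $|s|\leq\con\,\tau_k$ and satisfies $|w_k|+\tau_k|\dot w_k|\leq\con\,\mu_k$. So $w_k\in\N^1$, and (\ref{qmuen}), (\ref{fock}) and (\ref{bsup}) give $q_\mu(w_k)\leq\con\,\mu_k^2$. In the decomposition
\[
 \{f,u\}=\sum_k\{f,w_k\}+\sum_{k,j}\frac{jc_{kj}}{\mu_k^{1/2}}\,\{f_+,b_{kj}\}
\]
both sums are therefore bounded by $\con\,q_\mu(f)^{1/2}$. This proves the claim.

Let now $\int\ka=\infty$, and suppose that an irreducible admissible representation scatters the whole class $\T_\ka$. By an \emph{excursion} we mean a smooth trajectory which rests at the origin outside a compact time interval. Its profile is smooth and supported in the same interval of $s$. By Appendix \ref{exc} there are pairs of excursions, placed in disjoint intervals tending to $+\infty$, with accelerations bounded by $\ka$ and with maximal speeds tending to zero, whose profiles satisfy
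\begin{equation}\label{area}
 e^{-i\{y_k,y_k'\}}\to-1\,.
\end{equation}

For each $Z\subset\mN$ the sum $u_Z=\sum_{k\in Z}y_k$ is the profile of a trajectory in $\T_\ka$. Fix a unit vector $\Psi$. For a scattered profile $u$ let $\phi_u$ be the state given by the vector $S\Psi$ on the $C^*$-algebra generated by the $W(f)$, so that
\[
 \phi_u(W(f))=e^{-i\{f,u\}}(\Psi,W(f)\Psi)\,.
\]
As $\dot f$ is integrable, the map $Z\mapsto\phi_{u_Z}$ is weak-$*$ continuous on the compact space $\{0,1\}^\mN$. The preimages of closed norm balls are therefore closed. The vector states of a separable space are covered by countably many balls of any given radius $\eta$, so by Baire's theorem one of the preimages contains a cylinder set. For every sufficiently large $k$ there is then $Z\not\ni k$ with $\|\phi_{u_Z+y_k}-\phi_{u_Z}\|\leq2\eta$. The shift by $u_Z$ is an automorphism, so this norm equals $\|\phi_{y_k}-\phi_0\|$. We conclude that $\|\phi_{y_k}-\phi_0\|\to0$.

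By irreducibility and Kaplansky's density theorem,
\[
 \|\phi_{y_k}-\phi_0\|^2=4\big(1-|(\Psi,\ov W(y_k)\Psi)|^2\big)\,,
\]
with $\ov W$ defined in Section \ref{pos}. Hence $\ov W(y_k)\Psi-c_k\Psi\to0$ for some phases $c_k$, and the same holds for $y_k'$. The relation $\ov W(y_k)\ov W(y_k')=e^{-i\{y_k,y_k'\}}\ov W(y_k')\ov W(y_k)$, applied to $\Psi$, now gives $e^{-i\{y_k,y_k'\}}\to1$. This contradicts (\ref{area}) and completes the proof of (C).

The necessity proofs for (A), (B) and (C) remain valid without change if $\Lc$ is replaced by $\Lc_0$. These bounds therefore hold for the local algebra too.

We end by checking that the new irreducible representations are needed. Let $\vec e_\perp(\vec n)$ be the tangent part of the basis vector $\vec e_3$. Take a smooth trajectory which is at rest for $t\leq0$ and has $\vec v(t)=\frac12(\log t)^{-1/4}\vec e_3$ for $t\geq3$. Its acceleration is of order $t^{-1}(\log t)^{-5/4}$, and
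\[
 \dot u=-\tfrac e8\,s^{-1}(\log s)^{-5/4}\,(1+o(1))\,\vec e_\perp\qquad\text{for}\quad s\to+\infty\,.
\]
Put $y_R=\chi(R^{-1}\log|s|)\,\vec e_\perp$ with a nonzero, nonnegative $\chi\in\C_c^\infty(1,2)$. Then $|\<y_R,\dot u\>|$ is of the exact order $R^{-1/4}$. On the other hand, the substitution $|s|=e^r$ in the formula
\[
 \|y\|_F^2=\con\int\frac{|y(s)-y(s')|^2}{(s-s')^2}\,ds\,ds'\,d\W
\]
gives $\|y_R\|_F^2\leq\con\,R^{-1}\int r^2\sinh^{-2}(r/2)\,dr$. For large $R$ the function $y_R$ vanishes on any given compact set. Every covariance of Ref.\ \cite{her08}, Section 4.4, extended by continuity to $\N^1$, then takes on $y_R$ the value $\|y_R\|_F^2=O(R^{-1})$. So $\{.\,,u\}$ is unbounded with respect to all of them, and none of those representations scatters this trajectory.

\section{Summary}

We have characterized the families of external currents whose radiation is described by unitary operators in one admissible representation of the spatially local asymptotic algebra. Finite energy and the existence of asymptotic velocities are not sufficient. The exact condition is (\ref{crit}), and for point charges with a prescribed bound on the acceleration it reduces to (\ref{testB}). The previously required decay $t^{-1-\ep}$ is thereby lowered to $t^{-7/8-\ep}$ in factorial representations, and to any integrable nonincreasing bound in irreducible ones. Neither limit can be improved.

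For irreducible representations we have treated the classes $\T_\ka$, and not arbitrary families of currents. The currents were classical throughout, so the scattering theory of the fully interacting system is not addressed.

\section*{Appendices}
\appendix

\section{Energy bound}\label{bound}

Let $\pi$ be admissible, and let $e^{itH}$ be its time translations. Denote by $\D_E$ the spectral subspace of $H$ for $(-\infty,E]$, and put $\D=\bigcup_E\D_E$. We show that each unit vector $\Psi\in\D$ is in the domain of all $A(g)$, $g\in\Lc_1$, and that (\ref{ebound}) holds.

\medskip\noindent{\bf Proof}

We first establish the domain property. Let $f\in\Lc_0$, $y_t=T_tf-f$ and $\ga(t)=(f,T_tf)_F$. The function $\ga$ is smooth and is the boundary value of a bounded analytic function in the upper half-plane. By (\ref{weyl}) and (\ref{fock}),
\begin{equation}\label{coc}
 W(\pm y_t)=e^{-i\Ip\ga(t)}\,W(\mp f)e^{itH}W(\pm f)e^{-itH}\,.
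\end{equation}
Put $G(t)=e^{-\Rp\ga(t)}(\Psi,W(y_t)\Psi)$. Then $G$ and $\ov G$ are given, with the upper and the lower sign respectively, by
\[
 e^{-\ga(t)}\big(W(\pm f)\Psi,\,e^{itH}W(\pm f)e^{-itH}\Psi\big)\,.
\]
As $H\geq0$ and $\Psi$ has bounded energy, both expressions have continuous extensions analytic in the upper half-plane. Hence $G$ extends to both half-planes, and is entire by Morera's theorem.

It follows that $\|(W(y_t)-1)\Psi\|^2=2-2\Rp(\Psi,W(y_t)\Psi)$ is smooth. This function is nonnegative and vanishes at $t=0$, so it is $O(t^2)$. Now (\ref{coc}) gives $\|(e^{itH}-1)W(f)\Psi\|=O(t)$, so $W(f)\Psi$ is in the domain of $H$. By (\ref{coc}) again, the derivative
\[
 X(f)\Psi=\frac d{dt}W(y_t)\Psi\Big|_{t=0}
\]
exists for all $\Psi\in\D$. By the uniform boundedness principle $X(f)$ is bounded on each $\D_E$. From $W(y_t)=W(y_t/r)^r$ we get $X(f/r)=X(f)/r$ for $r\in\mN$.

Next we use $y_{t+t'}=y_t+T_ty_{t'}$, which gives
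\[
 W(y_{t+t'}/r)=e^{\frac i{2r^2}\{y_t,T_ty_{t'}\}}\,W(y_t/r)\,e^{itH}W(y_{t'}/r)e^{-itH}\,.
\]
Thus $t\mapsto W(y_t/r)\Psi$ is differentiable, and on $[0,1]$ its derivative is bounded by $\con/r$. Therefore $r\|(W(y_1/r)-1)\Psi\|$ is bounded in $r$. By the spectral theorem and Fatou's lemma, $\Psi$ is in the domain of $A(y_1)$.

So the operators $A(g)$, $g\in\Lc'=(T_1-1)\Lc_0$, are defined on $\D$. They are bounded on each $\D_E$ by the closed graph theorem. Differentiating the Weyl relations one finds that on $\D$ they are linear in $g$ and satisfy $[A(g),A(g')]=i\{g,g'\}$ in the sense of forms.

We now introduce creation and annihilation operators. For $g\in\Lc'$ and a complex $k\in L^1(\mR)$ put
\[
 A(k,g)\Psi=\int k(t)\,e^{itH}A(g)e^{-itH}\Psi\,dt\,,\qquad
 \hat k(\w)=\int k(t)e^{i\w t}dt\,.
\]
This operator changes the energy by amounts in the support of $\hat k$. For $m\in\mZ$ consider finite sums
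\[
 a^*=\sum_iA(k_i,g_i)\,,\qquad a=\sum_iA(\ov{k_i},g_i)\,,\qquad
 \hat k_i\in\C_c^\infty(2^{m-1},2^{m+1})\,,
\]
with the wave function $\xi=\sum_i\hat k_i\ti g_i\in L^2(\w\,d\w\,d\W)$, $\w>0$. These operators leave $\D$ invariant and are formally adjoint to each other, and $a\D_E\subset\D_{E-2^{m-1}}$. By (\ref{fock}) any two such sums, for equal or different $m$, satisfy $[a,a']=0$ and $[a,a'^*]=(\xi,\xi')$ on $\D$.

Take finitely many such operators $a_j$, with indices $m_j$ and with mutually orthogonal wave functions of norm at most $1$. Put $\eta_j=2^{m_j-1}$ and $Q=\sum_j\eta_ja_j^*a_j$. We claim that
\begin{equation}\label{Q}
 (\Psi',Q\Psi')\leq E\|\Psi'\|^2\,,\qquad\Psi'\in\D_E\,.
\end{equation}
This is trivial for $E<0$, where $\D_E=\{0\}$. If it holds up to $E-\min\eta_j$, then for $\Psi'\in\D_E$
\[
 \|Q\Psi'\|^2=\sum_j\eta_j\big(a_j\Psi',(Q+\eta_j\|\xi_j\|^2)a_j\Psi'\big)\leq E\,(\Psi',Q\Psi')\,.
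\]
The Schwarz inequality gives (\ref{Q}) for $E$, so the claim follows by induction (compare \cite{bu90}).

Fix a unit vector $\Psi\in\D_E$. If $\xi=0$, then (\ref{Q}) applies to all multiples of $a$, so $a\Psi=0$. For each $m$ the antilinear map $R_m:\xi\mapsto a\Psi$ is therefore well defined. By (\ref{Q}) it is Hilbert--Schmidt. We extend it by continuity, and by zero on the orthogonal complement of its domain. Applying (\ref{Q}) separately to even and odd $m$, for which the frequency intervals are disjoint, we find
\begin{equation}\label{Rm}
 \sum_m2^{m-1}\|R_m\|_\HS^2\leq2E\,.
\end{equation}

Let $\vartheta_m$ be a smooth partition of unity on $(0,\infty)$ subordinate to the intervals $(2^{m-1},2^{m+1})$, and put $Ry=\sum_mR_m(\vartheta_m\ti y)$ for $y\in\N$. The squared norm of the wave function $\vartheta_m\ti y$ is at most $2^{m+1}\|y\|^2$, and the terms with $m$ of equal parity have orthogonal initial spaces. By (\ref{Rm}), $R$ is a real-linear Hilbert--Schmidt operator.

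Let now $k$ be real, with $\hat k\in\C_c^\infty(\mR\setminus\{0\})$, and write $k*g=\int k(t)T_tg\,dt$. Then $A(k,g)=a+a^*$, where $a$ is a finite sum of the above annihilation operators, $a\Psi=R(k*g)$ and $[a,a^*]=\|k*g\|_F^2$. Hence
\[
 \|A(k,g)\Psi\|\leq\|k*g\|_F+2\|R(k*g)\|\,.
\]
Both sides are continuous in $k\in L^1$, so the inequality extends to the closure of this class, which consists of all real $k\in L^1$ with $\int k=0$. Finally, let $k$ run through mollifications of $\delta(t-1)-\delta(t)$. In the limit we obtain (\ref{ebound}) for $(T_1-1)g$, with $K_\Psi=2R^*$. Every element of $\Lc_1$ has this form, which ends the proof.

\section{Oscillating trajectories}\label{osc}

We use the notation (\ref{par}), (\ref{beta}). Let $\sum\be_k=\infty$, and let $p$ be given by (\ref{p}) with any Hilbert--Schmidt operator $K$. Then there is a smooth trajectory in $\T_\ka$, with $\vec v(\pm\infty)=0$ and $\dot u\in\N$, for which (\ref{nec}) fails.

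\medskip\noindent{\bf Proof}

Replacing $\ka$ by $\min(\ka,t^{-7/8})$ replaces $\be_k$ by $\min(\be_k,1)$ and preserves the divergence. So we assume that $\be_k\leq1$ and that $\ka$ is square integrable. We keep only those $k$ for which $\be_k\geq k^{-2}$, and among them one residue class modulo $3$ on which the series still diverges. All sums below run over these indices, of which we may also drop finitely many. Along them
\begin{equation}\label{lims}
 \la_k=(\be_k\tau_k)^{1/4}\geq(\tau_k/k^2)^{1/4}\,,\qquad
 \tau_k\ka_k\to\infty\,,\qquad
 \eta_k:=\ka_k/\ep_k\leq\tau_k^{-1/8}\,.
\end{equation}
We choose $\delta_k\in(0,1]$ tending to zero so slowly that the series of $\be_k'=\delta_k^3\be_k$ diverges.

Let $\chi_1\in\C_c^\infty(\frac18,1)$ be equal to $1$ on $[\frac14,\frac34]$, and put
\begin{equation}\label{traj}
 \vec z(t)=\sum_k\chi_1(t/\tau_k)\Big[\vec d_k-\sigma_k\frac{\ka_k}{\nu_k^2}\cos(\nu_kt)\,\vec e_3\Big]\,.
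\end{equation}
The parameters $|\vec d_k|\leq\delta_k\tau_k$, $\nu_k\in[\ep_k,2\ep_k]$ and $\sigma_k=\pm1$ will be chosen below. In the $k$-th episode the charge travels to $\vec d_k$, oscillates there and returns. The episodes are disjoint in time. By (\ref{lims}) the speed in the $k$-th one is $O(\delta_k+\eta_k)$ and the acceleration is $O(\ka_k)$, while $\ka(t)\geq\ka_k$. Thus the trajectory has the stated properties for every choice of the parameters.

We take a nonzero, nonnegative $\chi\in\C_c^\infty(\frac13,\frac23)$ and define the test functions
\[
 y_k(s,\vec n)=\psi_k(s+\vec n\cdot\vec d_k)\,\vec e_\perp(\vec n)\,,\qquad
 \psi_k(s)=\chi(s/\tau_k)\cos\nu_ks\,.
\]
On the support of $y_k$ the emission time is $t=s+\vec n\cdot\vec d_k+O(\eta_k/\ep_k)$, and it lies in $[\tau_k/4,3\tau_k/4]$. There the velocity is parallel to $\vec e_3$ and of order $\eta_k$, so (\ref{point}) gives
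\[
 \dot u=e\,\sigma_k\ka_k\big[\cos\nu_k(s+\vec n\cdot\vec d_k)+O(\eta_k)\big]\vec e_\perp\,.
\]
As $\la_k\to\infty$, there is $c>0$ such that for large $k$, uniformly in the parameters,
\begin{equation}\label{low}
 \sigma_k\<y_k,\dot u\>/e\geq c\,\ka_k\tau_k=c\,(\be_k\la_k)^{1/2}\,.
\end{equation}

We now choose $\vec d_k$ and $\nu_k$ so as to make $p(y_k)$ small. By (\ref{fock}), $\|y_k\|_F^2\leq\con\,\la_k$. Let $y_k^0$ be the part of $y_k$ with $\ep_k/2\leq|\w|\leq4\ep_k$. Since $\ti\chi$ decreases rapidly, $\|y_k-y_k^0\|^2\leq\con\,\tau_k\la_k^{-8}$, which is bounded by (\ref{lims}). Write $\|K^*y\|^2=\sum_i\<y,N_i\>^2$ with $\sum_i\|N_i\|^2<\infty$, and put
\[
 r_k=\sum_i\int_{\ep_k/2\leq\w\leq4\ep_k}|\ti N_i|^2\,d\w\,d\W\,.
\]
The $\ep_k$ decrease geometrically, so these intervals have bounded overlap and $\sum r_k<\infty$.

The vector $\vec d_k$ enters $\ti y_k$ only through the factor $\exp(-i\w\vec n\cdot\vec d_k)$. Parseval's formula in the three-dimensional variable $\w\vec n$ therefore gives
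\[
 \int\<y_k^0,N_i\>^2\,d^3d_k\leq\frac{\con}{\ep_k^2}
 \int_{\ep_k/2\leq\w\leq4\ep_k}|\ti N_i|^2\,|\ti\psi_k(\w)|^2\,d\w\,d\W\,.
\]
Moreover, $\int|\ti\psi_k(\w)|^2d\nu_k\leq\con\,\tau_k$ for every $\w$. The mean value of $\|K^*y_k^0\|^2$ over the allowed $\vec d_k$ and $\nu_k$ is thus at most
\[
 \con\,\frac{\tau_k\,r_k}{(\delta_k\tau_k)^3\ep_k^3}=\con\,\frac{\la_kr_k}{\be_k'}\,.
\]
We fix values of these parameters for which the mean is not exceeded. Then $p(y_k)^2\leq\con\,\la_k(1+r_k/\be_k')$. For $\al_k=(\be_k\la_k)^{1/2}/p(y_k)$ it follows that, with some $c'>0$,
\[
 \al_k^2\geq c'\frac{\be_k'^2}{\be_k'+r_k}\geq c'(\be_k'-r_k)\,,\qquad\text{so}\qquad\sum\al_k^2=\infty\,.
\]

The functions $y_k$ do not depend on the signs. By the parallelogram law we can choose the $\sigma_k$ one after another so that
\[
 g_M=\sum_{k\leq M}\sigma_k\al_k\frac{y_k}{p(y_k)}\qquad\text{satisfies}\qquad
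 p(g_M)^2\leq\sum_{k\leq M}\al_k^2
\]
for all $M$. At the same time (\ref{low}) gives $|\<g_M,\dot u\>|\geq c|e|\sum_{k\leq M}\al_k^2$. The quotient $|\<g_M,\dot u\>|/p(g_M)$ is therefore unbounded, which ends the proof.

\section{Pairs of excursions}\label{exc}

Let $\int\ka=\infty$ and $t_0>0$, and let $\delta>0$ be small. Then there are two excursions taking place after $t_0$, with speeds at most $2\delta$ and accelerations at most $\ka(t)$, whose profiles satisfy
\[
 \{y,y'\}=-\pi+O(\delta)\,,
\]
with the error uniform in $t_0$.

\medskip\noindent{\bf Proof}

Choose $M\in\mN$ with $\frac43e^2\delta^2M=1+O(\delta^2)$. By the condensation test the nonincreasing function $\min(\ka(t)/\delta,1/t)$ is not integrable at infinity. So there is a smooth function $\theta(t)$, equal to $0$ for $t\leq t_0$ and to $2\pi M$ for large $t$, with
\[
 0\leq d\theta/dt\leq\min(\ka(t)/\delta,1/t)\,.
\]
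We start both trajectories at the origin, with the velocities
\[
 \vec v=\delta(1-\cos\theta)\,\vec e_3\,,\qquad\vec v\,'=\delta\sin\theta\,\vec e_3\,.
\]
After a finite time both charges are at rest, and they have to be brought back. As $\int\ka=\infty$, the function $\tau^2\ka(2\tau)$ is unbounded. Each return can therefore be carried out within the prescribed bounds during an arbitrarily late interval $[\tau,2\tau]$. We separate the two returns so widely from each other and from the first stage that they do not contribute to $\{y,y'\}=\<y,\dot y'\>$.

In the first stage $|\vec z(t)|,|\vec z\,'(t)|\leq2\delta t$. The emission times $t$ and $t'$ belonging to the same $(s,\vec n)$ thus satisfy $t/t'=1+O(\delta)$, whence $\theta(t)=\theta(t')+O(\delta)$. We change the integration variable from $s$ to $t'$ and use (\ref{point}) and $\int|\vec e_\perp|^2d\W=8\pi/3$. This gives
\[
 \{y,y'\}=\frac43e^2\delta^2\int_0^{2\pi M}(1-\cos\theta)\cos\theta\,d\theta+O(\delta^3M)
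 =-\pi+O(\delta)\,,
\]
which ends the proof.

\end{document}
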